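# A secant-slope proof of the regularity theorem for almost-surely injective projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barański, Gutman and Śpiewak proved that if the compact support of a measure has Hausdorff, upper box or Assouad dimension less than $k$, then almost every linear perturbation $\phi+L$ of a Lipschitz map into $\mathbb R^k$ is injective on a set of full measure. The inverse is, respectively, continuous, pointwise Hölder, or pointwise Hölder of every order below $1$. Their proof consists of three separate covering arguments, each based on a small-ball estimate for random matrices. We give a single proof, about a page long, which needs no such estimate. The idea is to solve the equation $(\phi+L)(y)=(\phi+L)(x)$ for one column of $L$.

## 1. Introduction

Let $\mathcal L$ be the space of linear maps $\mathbb R^N\to\mathbb R^k$, identified with $k\times N$ matrices and equipped with Lebesgue measure. The following is the main result of [BGS] (Theorem 1.12 there).

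**Theorem 1 (Barański–Gutman–Śpiewak).** *Let $\mu$ be a finite Borel measure on $\mathbb R^N$ with compact support $X$. Let $\phi\colon X\to\mathbb R^k$ be Lipschitz, and write $\phi_L=\phi+L$. In each of the following cases, for almost every $L\in\mathcal L$ there is a Borel set $X_L\subset X$ of full $\mu$-measure on which $\phi_L$ is injective, with an inverse of the stated regularity.*

*(i) If $\dim_H X<k$, the inverse is continuous.*

*(ii) If $\overline{\dim}_B X<k$, the inverse is pointwise $\alpha$-Hölder for every $\alpha\in(0,\,1-\overline{\dim}_B X/k)$.*

*(iii) If $\dim_A X<k$, the inverse is pointwise $\alpha$-Hölder for every $\alpha\in(0,1)$.*

Here a map $f$ is *pointwise $\alpha$-Hölder* if for each $a$ in its domain there is $C_a$ such that $\|f(b)-f(a)\|\le C_a\|b-a\|^\alpha$ for all $b$ in its domain.

### Previous work

Hunt and Kaloshin [HK] and Olson [O] obtained Hölder and almost Lipschitz inverses on all of $X$, under stronger dimension hypotheses. Almost sure injectivity is due to Alberti, Bölcskei, De Lellis, Koliander and Riegler [ABDKR], and in terms of Hausdorff dimension to [BGS20]. For linear maps and a fixed base point, an inequality with the exponent of (ii) appears in Stotz, Riegler, Agustsson and Bölcskei [SRAB, Proposition 2].

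After [BGS], Bárány, Simon and Śpiewak [BSS] extended (iii) to general families of maps, taking a small-ball estimate (transversality) as a hypothesis. Śpiewak [S] obtained pointwise Lipschitz inverses on smooth manifolds, using [BGS] as an input. I know of no proof of the whole of Theorem 1 other than the one in [BGS, §4], so I compare with that proof.

It starts from the small-ball estimate [R, Lemma 4.1]: for $L$ uniformly distributed in a suitable bounded set of matrices,
$$\mathbb P\big(\|Lu+z\|\le\varepsilon\big)\le C(\varepsilon/\|u\|)^k .$$
This controls $\phi_L(y)-\phi_L(x)$ for one point $y$ at a time. To control all $y$, the authors choose covers, pass to the centres of the balls using a uniform bound on $\|L\|$, and take a union bound. They do this in a different way for each of the three assertions.

### What is new

We replace the small-ball estimate by an identity. Fix $x$ and all columns of $L$ except the $j$-th, which we call $v$. Then
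$$\phi_L(y)-\phi_L(x)=(y_j-x_j)\,\big(v-h(y)\big)\qquad (y_j\ne x_j),$$
where the "secant slope" $h$ is locally Lipschitz and does not depend on $v$.

The identity describes the bad columns for all these $y$ at once. A collision means that $v$ lies in the image of $h$, and a near collision means that $v$ lies near that image. Both the proof of (i) and a common proof of (ii) and (iii) can be read off from this.

| | Proof in [BGS] | Proof below |
|---|---|---|
| Imported lemmas | Small-ball estimate; a measurability lemma from [BGS20] | None |
| Parameters | A bounded set of matrices, then rescaling | One unrestricted vector $v\in\mathbb R^k$ |
| Part (i) | Hausdorff covers, passage to centres, union bound | A Lipschitz image of a null set is null |
| Part (ii) | A second covering lemma, a dyadic decomposition in the target, a limit in the Hölder constant | One volume bound and a geometric series |
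| Part (iii) | A third covering argument, with a triply indexed family of balls | The same bound and a geometric series |

Section 2 contains the complete proof. Section 3 shows that it also gives the two refinements in [BGS, Theorems 4.2 and 4.4], and a statement in terms of the Assouad spectrum that is stronger than (ii) and (iii) together.

**Borrowed ideas.** Describing bad parameters as the image of a secant map is the idea of the classical proof of Whitney's embedding theorem [GP, Chapter 1, §8]. Our argument is a quantitative version of it with a base point. Summing covering numbers over dyadic scales comes from [HK] and [O]. Fixing the base point by Fubini's theorem, and deducing continuity from compactness, are as in [BGS].

## 2. Proof of Theorem 1

### Conventions

The theorem does not depend on the choice of norms, so we use the maximum norm on $\mathbb R^N$ and $\mathbb R^k$. Balls $B(x,R)$ are closed. A subset of $\mathbb R^k$ of diameter at most $\delta$ lies in a cube of volume $\delta^k$. Hence, by the definition of Hausdorff measure, a Lipschitz map into $\mathbb R^k$ sends $\mathcal H^k$-null sets to Lebesgue-null sets.

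Let $\operatorname{cov}(A,r)$ be the least number of sets of diameter at most $r$ needed to cover $A$. By the definitions of the two dimensions:

- if $s>\overline{\dim}_B X$, then $\operatorname{cov}(X,r)\le Cr^{-s}$ for $0<r\le1$;
- if $s>\dim_A X$, then $\operatorname{cov}(X\cap B(x,R),r)\le C(R/r)^s$ for $x\in X$ and $0<r\le R$.

Since $\dim_HX\le\overline{\dim}_BX\le\dim_AX$, each hypothesis of Theorem 1 implies $\mathcal H^k(X)=0$.

"Almost every $(x,L)$" refers to $\mu\times\mathrm{Leb}$ on $X\times\mathcal L$. Given $(x,L)$, we write
$$\Delta(y)=\|\phi_L(y)-\phi_L(x)\|,\qquad y\in X.$$

### The main step

**Proposition 2.** *Let $X$, $\mu$ and $\phi$ be as in Theorem 1, with no assumption on dimension.*

*(a) If $\mathcal H^k(X)=0$, then for almost every $(x,L)$ we have $\Delta(y)>0$ for all $y\in X\setminus\{x\}$.*

*(b) Let $\omega\colon(0,1]\to(0,\infty)$ be nondecreasing, and suppose that for every $x\in X$,*
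$$\sum_{R=1,\frac12,\frac14,\dots}\operatorname{cov}\big(X\cap B(x,R),\,\omega(R)\big)\Big(\frac{\omega(R)}{R}\Big)^k<\infty. \tag{1}$$
*Then for almost every $(x,L)$ we have $\Delta(y)>\omega(\|y-x\|)$ for all $y\in X\setminus\{x\}$ sufficiently close to $x$.*

*Proof.* For $1\le j\le N$, $R\in\{2^n:n\in\mathbb Z\}$ and $r\ge0$, put
$$A_{j,R}(x)=\{y\in X:\ \|y-x\|\le R,\ \ |y_j-x_j|\ge R/2\},$$
$$E_{j,R}(r)=\{(x,L):\ \Delta(y)\le r\text{ for some }y\in A_{j,R}(x)\}.$$
The set $E_{j,R}(r)$ is closed, because it is the projection of a closed set of triples $(x,L,y)$ along the compact factor $X$.

The sets $A_{j,R}(x)$ cover $X\setminus\{x\}$. So a pair violating the conclusion of (a) lies in some $E_{j,R}(0)$. A pair violating the conclusion of (b) lies, for some $j$, in $E_{j,R}(\omega(R))$ for infinitely many $R\le1$. It therefore suffices to show, for each $j$, that the Borel sets
$$E_{j,R}(0)\quad\text{in case (a)},\qquad\qquad \limsup_{R\to0}E_{j,R}(\omega(R))\quad\text{in case (b)}$$
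are null. By Fubini's theorem we may fix $x$ and the columns $Le_i$ with $i\ne j$, and show that the sections in the remaining variable $v=Le_j\in\mathbb R^k$ are null.

Define
$$t(y)=y_j-x_j,\qquad g(y)=\phi(x)-\phi(y)-\sum_{i\ne j}(y_i-x_i)\,Le_i .$$
The map $g$ does not depend on $v$, vanishes at $x$, and is Lipschitz, say with constant $K$. Where $t\neq0$, put $h=g/t$. Then
$$\Delta(y)=\|t(y)v-g(y)\|=|t(y)|\,\|v-h(y)\|. \tag{2}$$

On $A=A_{j,R}(x)$ we have $|t|\ge R/2$ and $\|g\|\le KR$. Thus for $y,z\in A$,
$$\|h(y)-h(z)\|\le\frac{\|g(y)-g(z)\|}{|t(y)|}+\frac{\|g(z)\|\,|t(y)-t(z)|}{|t(y)\,t(z)|}\le\frac{6K}{R}\,\|y-z\|. \tag{3}$$

(a) By (2), the section of $E_{j,R}(0)$ is $h(A)$. This is a Lipschitz image of an $\mathcal H^k$-null set, so it is null.

(b) Let $r=\omega(R)$. By (2), the section of $E_{j,R}(r)$ lies in the closed $(2r/R)$-neighbourhood of $h(A)$. Cover $A$ by at most $\operatorname{cov}(X\cap B(x,R),r)$ subsets of diameter at most $r$. By (3), the neighbourhood is covered by the same number of cubes of side $(6K+4)r/R$. Its volume is therefore at most $(6K+4)^k$ times the corresponding term of (1). Since $K$ does not depend on $R$, the Borel–Cantelli lemma finishes the proof. ∎

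### Deduction of the theorem

In all three cases Proposition 2(a) applies. For almost every $(x,L)$, the continuous function $\Delta$ is then positive on each compact set $\{y\in X:\|y-x\|\ge\varepsilon\}$, where $\varepsilon>0$. Hence
$$\text{for every }\varepsilon>0\text{ there is }\delta>0\text{ such that}\quad y\in X,\ \Delta(y)<\delta\ \Longrightarrow\ \|y-x\|<\varepsilon. \tag{4}$$

In cases (ii) and (iii), fix $\alpha$ in the stated range and take $\omega(R)=R^{1/\alpha}$. Write $r=R^{1/\alpha}$, so that $r/R=r^{1-\alpha}$.

- In case (ii), choose $s$ with $\overline{\dim}_BX<s<k(1-\alpha)$. The general term of (1) is at most $Cr^{k(1-\alpha)-s}$.
- In case (iii), choose $s$ with $\dim_AX<s<k$. The general term of (1) is at most $Cr^{(1-\alpha)(k-s)}$.

Both exponents are positive, so (1) is dominated by a convergent geometric series. By Proposition 2(b), for almost every $(x,L)$ there is $\varepsilon>0$ such that $\|y-x\|\le\Delta(y)^\alpha$ whenever $\|y-x\|<\varepsilon$. For all other $y\in X$, (4) gives $\Delta(y)\ge\delta$. Therefore
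$$\|y-x\|\le C_{x,L,\alpha}\,\Delta(y)^\alpha\qquad\text{for all }y\in X, \tag{5}$$
with $C_{x,L,\alpha}=\max\{1,\ \delta^{-\alpha}\operatorname{diam}X\}$.

Let $Z\subset X\times\mathcal L$ be a Borel null set outside which (4) holds and, in cases (ii) and (iii), (5) holds for all rational $\alpha$ in the stated range. Since $\Delta$ is bounded, (5) for one exponent implies (5) for every smaller positive exponent, with a different constant. So outside $Z$ it holds throughout the range.

Put $X_L=\{x\in X:(x,L)\notin Z\}$. This set is Borel, and by Fubini's theorem it has full $\mu$-measure for almost every $L$. By (4), $\phi_L$ is injective on $X_L$ with continuous inverse. In cases (ii) and (iii), (5) says that the inverse is pointwise $\alpha$-Hölder for every required $\alpha$. Theorem 1 is proved. ∎

## 3. Further consequences

Nothing in this section is needed for Theorem 1.

### The refinements in [BGS]

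We derived (4) from $\mathcal H^k(X)=0$ alone, with $y$ ranging over all of $X$. This is [BGS, Theorem 4.2]. Their logarithmic refinement of (iii) comes from another choice of $\omega$.

**Corollary 3 ([BGS, Theorem 4.4]).** *Suppose $\dim_AX<k$. Let $b>1/(k-\dim_AX)$, and let $D>0$ satisfy $D\ge\operatorname{diam}X$. For almost every $(x,L)$ there is $c>0$ such that*
$$\Delta(y)\ge \frac{c\,\|y-x\|}{\big(\log_2(2D/\|y-x\|)\big)^b}\qquad\text{for all }y\in X\setminus\{x\}.$$

*Proof.* Choose $s>\dim_AX$ with $b(k-s)>1$. The function $\omega(R)=R/(\log_2(2/R))^b$ is increasing on $(0,1]$ and satisfies $\omega(R)\le R$. The term of (1) with $R=2^{-n}$ is at most $C(n+1)^{-b(k-s)}$, so the series converges. Proposition 2(b) gives the inequality near $x$, since $\log_2(2D/R)/\log_2(2/R)\to1$ as $R\to0$. Away from $x$ it follows from (4), since the right side is at most $cD$. ∎

In [BGS] the exponent is written as $\eta/\theta$, with $\eta>1$ and $0<\theta<k-\dim_AX$. This is the same range of exponents.

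### Orthogonal projections

Let $k\le N$ and $\phi=0$. A standard Gaussian matrix $L$ almost surely has rank $k$, and $V=(\ker L)^\perp$ has the rotation-invariant distribution on the Grassmannian. Moreover $L=L|_V\circ P_V$, where $P_V$ is the orthogonal projection onto $V$ and $L|_V$ is a linear isomorphism. So the conclusions of Theorem 1 pass from almost every $L$ to almost every $P_V$. This is [BGS, Theorem 1.7].

### One hypothesis behind (ii) and (iii)

For $\alpha\in(0,1)$, the *Assouad spectrum* $\dim_A^\alpha X$ of Fraser and Yu [FY] is the infimum of those $s\geq 0$ for which there is $C$ with
$$\operatorname{cov}\big(X\cap B(x,R),R^{1/\alpha}\big)\le C\big(R/R^{1/\alpha}\big)^s\qquad(x\in X,\ 0<R\le1).$$
They proved that every bounded $X\subset\mathbb R^N$ satisfies
$$\overline{\dim}_BX\le\dim_A^\alpha X\le\min\Big\{\frac{\overline{\dim}_BX}{1-\alpha},\ \dim_AX\Big\}. \tag{6}$$

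**Corollary 4.** *If $\dim_A^\alpha X<k$, then for almost every $L$ the map $\phi_L$ is injective on a Borel set of full $\mu$-measure, with pointwise $\alpha$-Hölder inverse.*

*Proof.* The first inequality in (6) gives $\mathcal H^k(X)=0$, so (4) holds for almost every $(x,L)$. Choose $s$ with $\dim_A^\alpha X<s<k$, and take $\omega(R)=R^{1/\alpha}$. The general term of (1) is at most $CR^{(1/\alpha-1)(k-s)}$, so the series converges. Now (5) and the conclusion follow as in Section 2. ∎

By the second inequality in (6), Corollary 4 covers every exponent in (ii) and (iii). The following example shows that it can give more. Let $k=2<N$, and let $X$ be the union of a line segment and the compact set
$$Y=\big\{2^{-m}q/m:\ m\ge1,\ q\in\{0,1,\dots,m\}^N\big\}.$$
The points with $2^{-m}\le r$ lie in a single cube of side $r$. Hence $\operatorname{cov}(Y,r)\le1+(\log_2(2/r))^{N+1}$ for $0<r\le1$. It follows that $\overline{\dim}_BX=\dim_A^\alpha X=1$ for all $\alpha\in(0,1)$. On the other hand $\dim_AX=N$, because $Y$ contains scaled copies of arbitrarily large $N$-dimensional grids.

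For this set, part (iii) does not apply and part (ii) gives only $\alpha<1/2$. Corollary 4 gives every $\alpha<1$.

## References

[ABDKR] G. Alberti, H. Bölcskei, C. De Lellis, G. Koliander, E. Riegler, *Lossless analog compression*, IEEE Trans. Inform. Theory 65 (2019); arXiv:1803.06887.

[BGS] K. Barański, Y. Gutman, A. Śpiewak, *Regularity of almost-surely injective projections in Euclidean spaces*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 27 (2026), 1109–1144; arXiv:2301.11918. Theorem numbers refer to the arXiv version.

[BGS20] K. Barański, Y. Gutman, A. Śpiewak, *A probabilistic Takens theorem*, Nonlinearity 33 (2020); arXiv:1811.05959.

[BSS] B. Bárány, K. Simon, A. Śpiewak, *Universal projection theorems with applications to multifractal analysis and the dimension of every ergodic measure on self-conformal sets simultaneously*, arXiv:2412.03529.

[FY] J. M. Fraser, H. Yu, *New dimension spectra: finer information on scaling and homogeneity*, Adv. Math. 329 (2018), 273–328; arXiv:1610.02334.

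[GP] V. Guillemin, A. Pollack, *Differential Topology*, Prentice-Hall, 1974.

[HK] B. R. Hunt, V. Yu. Kaloshin, *Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces*, Nonlinearity 12 (1999), 1263–1275.

[O] E. Olson, *Bouligand dimension and almost Lipschitz embeddings*, Pacific J. Math. 202 (2002), 459–474.

[R] J. C. Robinson, *Dimensions, Embeddings, and Attractors*, Cambridge University Press, 2011.

[S] A. Śpiewak, *On the regularity of time-delayed embeddings with self-intersections*, Bull. Polish Acad. Sci. Math. 73 (2025), 47–68; arXiv:2505.06712.

[SRAB] D. Stotz, E. Riegler, E. Agustsson, H. Bölcskei, *Almost lossless analog signal separation and probabilistic uncertainty relations*, IEEE Trans. Inform. Theory 63 (2017); arXiv:1512.01017.
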